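\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\st}{\widetilde{\sigma}}

\begin{document}

\title{On the Potential Number of an Arbitrary Graph:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The potential number $\sigma(H,n)$ of a graph $H$ is the least even degree sum that
guarantees that an $n$-term graphic sequence has a realization containing $H$.
Erd\H{o}s, Jacobson and Lehel asked for its value, and Ferrara, LeSaulnier, Moffatt and
Wenger found its asymptotics for every $H$.

We give a short, self-contained proof of their theorem, with an explicit constant as the
error term. The proof counts edges in one arbitrary realization and uses no result from
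the theory of graphic sequences. It also shows that every graph with a large enough degree
sum is within $|E(H)|$ 2-switches of a graph containing $H$.
\end{abstract}

\section{Introduction}\label{section:Intro}

All graphs in this paper are finite and simple. A graph with degree sequence $\pi$ is a
{\it realization} of $\pi$, and a sequence that has a realization is {\it graphic}. If at
least one realization has a subgraph isomorphic to $H$, then $\pi$ is {\it potentially
$H$-graphic}. We write $\alpha(G)$ and $\Delta(G)$ for the independence number and maximum
degree of $G$, $N(v)$ for the neighborhood of a vertex $v$, and $\vee$ for the join.

Graphic sequences were characterized by Havel \cite{Hav}, Hakimi \cite{Hak}, and Erd\H{o}s
and Gallai \cite{EG}. Since one sequence can have many realizations, an extremal question
can be asked either of all of them or of at least one. The Tur\'an problem asks how large
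the sum of a sequence must be before all of its realizations contain $H$. Its counterpart
is due to Erd\H{o}s, Jacobson and Lehel \cite{EJL}.

\begin{problem}\label{problem:potential}
For a graph $H$, find the {\rm potential number} $\sigma(H,n)$, that is, the least even
integer $m$ for which all $n$-term graphic sequences with sum at least $m$ are potentially
$H$-graphic.
\end{problem}

Problem~\ref{problem:potential} was first studied for particular families, among them
complete graphs \cite{EJL,LSL} and complete multipartite graphs \cite{CFGS}. Ferrara and
Schmitt \cite{FS} gave a general lower bound. Ferrara, LeSaulnier, Moffatt and Wenger
\cite{FLMW} then found the asymptotics of $\sigma(H,n)$ for every $H$
(Theorem~\ref{theorem:FLMW} below), a result that plays the part of the
Erd\H{o}s-Stone-Simonovits Theorem in this setting. Erbes, Ferrara, Martin and Wenger went
on to describe the shape of sequences that are not potentially $H$-graphic \cite{Shape}
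and to prove stability theorems \cite{Stability}. Yin \cite{Yin20} reduced the error term
in the upper bound to $k^2-3k+4$ for large $n$, where $k=|V(H)|$.\footnote{This bound is
quoted from memory. We were unable to consult \cite{Yin20}, so our comparison of methods
does not cover it. It is not used below.}

The proof in \cite{FLMW} alternates the Kleitman-Wang algorithm \cite{KW} with an embedding
result, the Bounded Maximum Degree Theorem, in order to extract dominating vertices one at
a time. It also calls on the value of $\sigma(K_k,n)$, a clique condition of Yin and Li
\cite{YL}, a lemma of Yin on split graphs \cite{YinSplit}, and the Erd\H{o}s-Gallai
criteria. The arguments in \cite{Shape,Stability} draw on largely the same results. In this
paper we give a proof that needs none of them. Its ingredients are the 2-switch, greedy
selection and the pigeonhole principle.

\section{Constructions and Statement of the Main Result}\label{section:Statement}

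From now on, $H$ is a fixed graph with $k$ vertices and at least one edge, so $k\ge 2$. We
use the parameters introduced in \cite{FLMW}. For $\alpha(H)<i\le k$, let $\nabla_i(H)$ be
the least maximum degree of an $i$-vertex induced subgraph of $H$, and put
$$\st_i(H)=2(k-i)+\nabla_i(H)-1,\qquad \st(H)=\max_{\alpha(H)<i\le k}\st_i(H).$$
We have $1\le\nabla_i(H)\le i-1$, and in particular $\st(H)\ge 0$.

The lower bound comes from the construction of \cite{FLMW}, which we alter slightly to
avoid a parity condition.

\begin{proposition}\label{prop:Lower}
If $n\ge k$, then $\sigma(H,n)>\st(H)n-k^2$.
\end{proposition}

\begin{proof}
Choose $i$ with $\st_i(H)=\st(H)$, and set $t=k-i$ and $p=\nabla_i(H)-1$. Let $R$ be the
graph on $n-t$ vertices formed by as many disjoint copies of $K_{p+1}$ as possible and at
most $p$ further isolated vertices. Since $t+p+1<k$, the degree sequence $\pi$ of
$K_t\vee R$ has sum at least
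$$t(t-1)+2t(n-t)+p(n-t-p)=(2t+p)n-(t^2+t+tp+p^2)>\st(H)n-k^2.$$
In any realization of $\pi$, deleting $t$ vertices of degree $n-1$ leaves a graph with
maximum degree at most $p$. At least $i$ vertices of a copy of $H$ would survive this
deletion, which is impossible because $\nabla_i(H)>p$. Hence $\pi$ is not potentially
$H$-graphic.
\end{proof}

The theorem that we reprove says that this construction is asymptotically optimal.

\begin{theorem}[Ferrara, LeSaulnier, Moffatt and Wenger \cite{FLMW}]\label{theorem:FLMW}
For every graph $H$ with at least one edge,
$$\sigma(H,n)=\st(H)n+o(n).$$
Moreover, if $\omega(n)$ increases to infinity, then $\sigma(H,n)\le\st(H)n+\omega(n)$ for
all sufficiently large $n$.
\end{theorem}

Suppose that $u,v,a,b$ are distinct vertices of a graph in which $ua$ and $vb$ are edges
while $uv$ and $ab$ are not. The {\it 2-switch} on these vertices deletes $ua$ and $vb$ and
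inserts $uv$ and $ab$. It changes no degree. We prove the upper bound in the following
form.

\begin{theorem}\label{theorem:Switch}
Let $C=2^{k+7}k^{10}$. If $G$ is an $n$-vertex graph with
$$2|E(G)|\ge\st(H)n+C,$$
then at most $|E(H)|$ 2-switches transform $G$ into a graph that contains $H$.
\end{theorem}

Allowing for the requirement that $\sigma(H,n)$ be even, Proposition~\ref{prop:Lower} and
Theorem~\ref{theorem:Switch} give
$$\st(H)n-k^2<\sigma(H,n)\le\st(H)n+C+1\qquad\text{for all }n\ge k,$$
and both assertions of Theorem~\ref{theorem:FLMW} follow. Section~\ref{section:Lemmas}
contains two short lemmas, and Section~\ref{section:Proof} contains the proof of
Theorem~\ref{theorem:Switch}.

\section{Technical Lemmas}\label{section:Lemmas}

A {\it placement} of $H$ in a graph $G$ is an identification of $V(H)$ with a set $S$ of
$k$ vertices of $G$. Adjacency and neighborhoods will always refer to $G$. An edge of $H$
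is {\it missing} if it is not an edge of $G$. A {\it spare pair} for a missing edge $uv$
consists of two distinct nonadjacent vertices $a\in N(u)\setminus S$ and
$b\in N(v)\setminus S$. The placement is {\it repairable} if its missing edges can be
assigned pairwise disjoint spare pairs.

\begin{lemma}\label{lemma:Repair}
If $H$ has a repairable placement in $G$, then at most $|E(H)|$ 2-switches transform $G$
into a graph that contains $H$.
\end{lemma}

\begin{proof}
For each missing edge $uv$, with spare pair $a,b$, replace $ua$ and $vb$ by $uv$ and $ab$.
The spare pairs are disjoint from $S$ and from one another, so no pair of vertices is
altered by two of these 2-switches, and all of them can be performed. They insert every
missing edge and delete no edge inside $S$.
\end{proof}

The second lemma disposes of graphs with many vertices of large degree. It is a crude
substitute for the clique condition of Yin and Li \cite{YL}. The observation
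\eqref{eq:stuck} in its proof is a standard one, and appears for instance in \cite{Shape}.

\begin{lemma}\label{lemma:Large}
If $G$ has at least $k$ vertices of degree at least $3k^2$, then $H$ has a repairable
placement in $G$.
\end{lemma}

\begin{proof}
Given a placement on a set $S$, try to assign disjoint spare pairs to its missing edges one
at a time. Suppose that this procedure gets stuck at a missing edge $uv$, and let $U$
consist of $S$ and the vertices of the pairs already assigned. Then
$|U|<k+2\binom k2=k^2$, and
\begin{equation}\label{eq:stuck}
\text{any two distinct vertices $a\in N(u)\setminus U$ and $b\in N(v)\setminus U$ are
adjacent.}
\end{equation}

First run the procedure with $H$ placed on $k$ vertices of degree at least $3k^2$. If it
gets stuck, choose a set $S'$ of $k$ vertices in $N(u)\setminus U$, and let
$A=N(v)\setminus(U\cup S')$. Then $|A|>2k^2-k\ge k^2+k$, and by \eqref{eq:stuck} every
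vertex of $A$ is adjacent to every vertex of $S'$.

Now start afresh with $H$ placed on $S'$. Suppose that the procedure gets stuck again, at
$u'v'$ and with used set $U'$. Since $A\subseteq N(u')\cap N(v')$, statement
\eqref{eq:stuck} for this run shows that $A\setminus U'$ is a clique. It has more than $k$
vertices, and a placement of $H$ inside it has no missing edge.
\end{proof}

\section{Proof of Theorem \ref{theorem:Switch}}\label{section:Proof}

We begin with an outline. Suppose that a vertex of small degree has $t$ neighbors of large
degree and $p$ neighbors of small degree. We give it the weight $2t+p$, which is the
leading coefficient in the proof of Proposition~\ref{prop:Lower}. Up to a constant, the
weights add up to the degree sum, so many vertices have weight greater than $\st(H)$.
Whatever value $t$ takes at such a vertex, $p$ is then large enough that deleting $t$
suitable vertices from $H$ leaves maximum degree at most $p$. We can therefore use any set
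of large-degree neighbors that many of these vertices happen to share, and there is no need
to create dominating vertices. This is where the argument departs from \cite{FLMW}.

The remaining devices have precedents. Finding a shared neighborhood by the pigeonhole
principle, and completing it to a clique with pairs of common neighbors, are steps in the
proof of the Bounded Maximum Degree Theorem in \cite{FLMW}. Distant vertices in a graph of
bounded degree are used for edge exchanges in \cite{Shape}.

\begin{proof}
By Lemma~\ref{lemma:Repair}, it is enough to find a repairable placement of $H$ in $G$. Let
$L=3k^2$, and let $B$ be the set of vertices of degree at least $L$. By
Lemma~\ref{lemma:Large}, we may assume that $|B|<k$.

For $w\notin B$, let $t(w)=|N(w)\cap B|$ and $p(w)=|N(w)\setminus B|$. Counting every edge
twice gives
\begin{equation}\label{eq:count}
2|E(G)|=2|E(G[B])|+\sum_{w\notin B}\bigl(2t(w)+p(w)\bigr).
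\end{equation}
Call a vertex $w\notin B$ {\it heavy} if $2t(w)+p(w)>\st(H)$, and let $h$ be the number of
heavy vertices. Each term of the sum in \eqref{eq:count} is less than $2L$, so
$$\st(H)n+C\le 2|E(G)|\le k^2+\st(H)n+2Lh.$$
Since $C-k^2\ge 81\cdot 2^kk^{10}=2^kk^2L^4$, it follows that $h\ge 2^{k-1}k^2L^3$. The set
$B$ has at most $2^{k-1}$ subsets, so there is a set $T\subseteq B$ such that at least
$k^2L^3$ heavy vertices $w$ satisfy $N(w)\cap B=T$.

In $G-B$, the number of vertices within distance $3$ of a given vertex is at most
$$1+(L-1)+(L-1)^2+(L-1)^3\le L^3.$$
Choosing greedily, we obtain a set $W$ of $k^2$ heavy vertices such that
\begin{enumerate}
\item[(a)] $N(w)\cap B=T$ for every $w\in W$, and
\item[(b)] no path of length at most $3$ in $G-B$ joins two distinct vertices of $W$.
\end{enumerate}

Let $t=|T|$, and let $F$ be an induced subgraph of $H$ on $k-t$ vertices whose maximum
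degree is as small as possible. Then
\begin{equation}\label{eq:enough}
\Delta(F)\le p(w)\quad\text{for every }w\in W.
\end{equation}
Indeed, if $k-t\le\alpha(H)$, then $F$ has no edges. Otherwise, as $w$ is heavy,
$$2t+\Delta(F)-1=\st_{k-t}(H)\le\st(H)<2t+p(w).$$

Place the vertices of $F$ on any $k-t$ vertices of $W$, and place the other $t$ vertices of
$H$ on $T$. Let $S$ be the set of occupied vertices. By (a), no edge between $T$ and $W$ is
missing, so there are two kinds of missing edges.

\medskip
\noindent{\it Missing edges inside $T$.} The set $W\setminus S$ has at least
$k^2-k=2\binom k2$ vertices. They are adjacent to all of $T$ by (a), and are pairwise
nonadjacent by (b). Hence the missing edges inside $T$ can be assigned disjoint spare pairs
from $W\setminus S$.

\medskip
\noindent{\it Edges of $F$.} By \eqref{eq:enough}, each $w\in S\cap W$ can allot distinct
vertices of $N(w)\setminus B$ to the edges of $F$ at $w$. An edge $ww'$ of $F$ thus
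receives a vertex $a\in N(w)\setminus B$ and a vertex $b\in N(w')\setminus B$, and these
are distinct and nonadjacent by (b). Also by (b), the sets $N(w)\setminus B$ with $w\in W$
are disjoint from one another and from $W$. As $S\subseteq B\cup W$, we obtain spare pairs
that are disjoint from one another and from those chosen in $W\setminus S$.

\medskip
The placement is therefore repairable.
\end{proof}

\section{Conclusion}

The definition of $\sigma(H,n)$ allows a realization to be rearranged completely.
Theorem~\ref{theorem:Switch} shows that this freedom affects the answer only by an additive
constant. Once the degree sum reaches $\st(H)n+C$, every realization has a set of at most
$k+2|E(H)|$ vertices, namely a repairable placement together with its spare pairs, within
which all of the required 2-switches take place. We have not tried to optimize $C$. Its
exponential factor comes only from the choice of $T$ among the subsets of $B$.

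\end{document}
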